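\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sine}{\mathrm{Sine}_\beta}
\newcommand{\XT}{\Xi^{\Theta}_{\beta,g}}
\newcommand{\iv}[1]{[\![#1]\!]}
\begin{document}
\title{\textbf{Jacobi-theta point processes for all $\beta$ and bulk universality of the Chern-Simons matrix model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takahashi and Katori proved that the Chern-Simons matrix model at fixed $q$ converges to the Jacobi-theta determinantal point process, for a position parameter $2/3<\tau<2$ and along certain subsequences. We prove convergence in the whole bulk, without subsequences, and at every inverse temperature $\beta>0$. The convergence is exponentially fast in total variation, and for $\beta=2$ we find the exact first correction to the kernel. The limit is universal: the Gaussian potential can be replaced by one that is neither convex nor continuous, under a condition of Krein type whose exponent is optimal. For every $\beta$ the limit is periodic, breaks translation invariance, and tends to the $\Sine$ process as $q\to1$.
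\end{abstract}

\section{Introduction}

For $\beta>0$ and a potential $V$, consider $N$ particles on $\R$ with probability density
\begin{equation}
\PP_N^{\beta,V}\big(\{\phi_i\}_{i=1}^N\big)\propto
\prod_{i=1}^Ne^{-\beta V(\phi_i)/2}
\prod_{1\le i<k\le N}\Big|2\sinh\frac{\phi_k-\phi_i}{2}\Big|^\beta .
\label{model}
\end{equation}
When $\beta=2$ and $V(\phi)=\phi^2/2g$, this is the matrix model of $U(N)$ Chern-Simons theory on the three-sphere, with the string coupling constant continued to $g>0$ \cite{Marino,Tierz}. Put $q=e^{-g}$. In that case the points $e^{\phi_i+Ng}$ form a determinantal point process with kernel
\[
K_N(u,v)=\sqrt{w(u)w(v)}\sum_{n=0}^{N-1}p_n(u)p_n(v),
\qquad w(u)=\frac{e^{-(\ln u)^2/2g}}{\sqrt{2\pi g}},
\]
where the $p_n$ are the Stieltjes-Wigert polynomials, orthonormal for $w$ on $(0,\infty)$. De Haro and Tierz \cite{dHT} observed that the density keeps oscillating when $N$ grows with $q$ fixed.

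Write $(z;q)_n=\prod_{k=0}^{n-1}(1-zq^k)$ and $\Theta(z)=\sum_{k\in\Z}q^{k^2}z^k$. The Jacobi-theta kernel is
\begin{equation}
K^\Theta(u,v)=\frac{\sqrt{w(u)w(v)}}{(q;q)_\infty^3}\,
\frac{\Theta(-q^{1/2}u)\Theta(-q^{-1/2}v)-\Theta(-q^{1/2}v)\Theta(-q^{-1/2}u)}{u-v}.
\label{KT}
\end{equation}
Takahashi and Katori \cite[Proposition 3 and Theorem 4]{TK} proved that
\begin{equation}
q^{-2M}K_N(q^{-2M}u,q^{-2M}v)\to K^\Theta(u,v),\qquad M=\lceil\tau N/2\rceil,
\label{TK}
\end{equation}
for $2/3<\tau<2$, when $N\to\infty$ along subsequences that depend on $\tau$. They expected the same for $0<\tau\le2/3$. The limits at the center and at the edge had been computed earlier by Forrester \cite{F94}; the review in \cite{F22} notes that the convergence there is exponentially fast. The edge kernel is studied further in \cite{Tak,F22,Li}. These limit theorems concern $\beta=2$ and the Gaussian potential, and they rest on explicit formulas for $p_n$. For general $\beta$, the Gaussian case of (\ref{model}) is the squared ground state of a Hamiltonian of Calogero-Sutherland type \cite{F94}, but we know of no earlier construction of its infinite-particle limit.

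Our aim is to remove the restrictions on $\tau$, on $\beta$ and on $V$. We prove the following.
\begin{itemize}
\item For every $\beta>0$ and $g>0$, the Gaussian model converges to a point process $\XT$ if and only if $M\to\infty$ and $N-M\to\infty$. The error in total variation is exponentially small in $\min(M,N-M)$ (Theorem \ref{main}).
\item For $\beta=2$, (\ref{TK}) holds under the same condition, hence for all $0<\tau<2$. The error has exact order $q^{\min(M,N-M)}$ (Proposition \ref{two}).
\item The same process $\XT$ is the limit for general potentials (Theorem \ref{univ}). For $V(\phi)=N^2Q(\phi/N)$ with $Q$ lower semicontinuous, the only smoothness needed is a second-order expansion at the point of observation (Corollary \ref{corQ}).
\item The process $\XT$ has minimal period $2g$ (Proposition \ref{period}). After rescaling it converges to $\Sine$ as $g\to0$ (Theorem \ref{sine}).
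\end{itemize}

For general $\beta$ we order the particles. This turns the long-range part of the interaction into a row of potential wells, as in the one-dimensional jellium \cite{Kunz,BL,AM}; see \cite{AJJ} for quasi-one-dimensional systems. The remaining interaction is singular and has infinite range. We obtain tightness by combining the Poisson integral behind Krein's condition in the moment problem \cite{Akh} with a particle-exchange identity of the kind used by Ameur \cite{Ameur}. Decay of correlations comes from the Helffer-Sj\"ostrand formula \cite{HS}, which Boursier \cite{Bou} applied to Riesz gases. We combine it with a Combes-Thomas weight \cite{CT} that depends on the positions of the particles instead of their labels, and this choice cancels the singularity. The limit $g\to0$ uses displacement convexity in the gaps, an idea of Erbar, Huesmann and Lebl\'e \cite{EHL}.

Section 2 introduces the labeled systems and states four lemmas. The main theorems are in Section 3, and Section 4 studies the limit process. Section 5 proves the lemmas and Theorems \ref{main} and \ref{univ}. Appendix A contains the computation for $\beta=2$, and Appendix B an entropy estimate used in Section 4.

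\section{Preliminaries}
\subsection{Labeled particle systems}

Put $\ell=2g$ and $U_0(x)=x^2/2\ell$. We write $t_+=\max(t,0)$ and $\iv{a,b}=[a,b]\cap\Z$. The positive constants $C,c$ depend only on $\beta$ and $g$, and $C_\beta$ depends only on $\beta$. They may change from line to line.

Let $I\subset\Z$ be a finite interval, and let $U:\R\to(-\infty,\infty]$ be measurable. We always assume that $0<\int e^{-\beta(U(x)-jx)}dx<\infty$ for $j\in I$. Define a probability measure on $\R^I$ by
\begin{equation}
\mu_I^U(dx)\propto\prod_{j\in I}e^{-\beta(U(x_j)-jx_j)}\prod_{j<k}(1-e^{x_j-x_k})_+^\beta\,dx .
\label{mu}
\end{equation}
It is carried by increasing sequences. The pair factor is $e^{-\beta W(x_k-x_j)}$, where $W=+\infty$ on $(-\infty,0]$ and
\[
W(r)=-\ln(1-e^{-r}),\qquad W''(r)=\frac1{4\sinh^2(r/2)},\qquad r>0 .
\]
For $\phi_1<\dots<\phi_N$ we have $\sum_{i<k}(\phi_k-\phi_i)=\sum_i(2i-N-1)\phi_i$. Hence, for any $M\in\Z$ and $z\in\R$, the ordered points $x_j=\phi_{j+M+1}-z$ of (\ref{model}) have law $\mu_I^U$ with
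\begin{equation}
I=\iv{-M,N-1-M},\qquad U(x)=\tfrac12\{V(z+x)-(2M+1-N)x\}+\text{const}.
\label{dict}
\end{equation}
For $V=\phi^2/2g$ and $z=g(2M+1-N)$ we get $U=U_0$, and the variable in (\ref{TK}) is $u=e^{x+g}$.

When $U=U_0$ we write $\mu_I$, $\E_I$ and $\Cov_I$. The $j$th one-body factor is then proportional to $\gamma(\hat x_j)$, where $\hat x_j=x_j-\ell j$ and $\gamma$ is the centered Gaussian density of variance $\ell/\beta$.

There are two symmetries. If $(x_j)$ has law $\mu_I^U$ and $k\in\Z$, then
\begin{equation}
(-x_{-j})_j\sim\mu_{-I}^{U(-\,\cdot)},\qquad
(x_{j+k}-\ell k)_j\sim\mu_{I-k}^{U_0+(U-U_0)(\cdot+\ell k)} .
\label{sym}
\end{equation}
We often use the inequality $\prod_i(1-t_i)_+\ge1-\sum_it_i$ for $t_i\ge0$.

\subsection{Some known inequalities}

(a) \textit{FKG inequality} \cite{KR}. Suppose that a probability density on $\R^I$ is a product of one-variable factors and of log-concave functions of differences $x_k-x_j$. Then any two square-integrable increasing functions have nonnegative covariance. In particular, reweighting by a decreasing function lowers the mean of every increasing function.

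\medskip
(b) \textit{Uniformly log-concave measures.} Let $\mu\propto e^{-\Phi}dx$ with $\Phi$ smooth and $0<\rho\le\operatorname{Hess}\Phi\le\rho'<\infty$. The logarithmic Sobolev inequality \cite{BE} and the variational formula for entropy give
\begin{equation}
\E[Yf^2]\le\frac2\rho\,\E|\nabla f|^2+\E[f^2]\ln\E[e^Y]
\label{LSI}
\end{equation}
for bounded $Y$ and $f\in H^1(\mu)$. For vector fields $z,v\in H^1(\mu)^I$ put
\[
\mathcal E(z,v)=\E\Big[\sum_i\nabla z_i\cdot\nabla v_i+z\cdot(\operatorname{Hess}\Phi)v\Big].
\]
The Helffer-Sj\"ostrand formula \cite{HS} states that $\Cov(x_j,x_k)=\E[v_j]$, where $v$ is the unique field such that $\mathcal E(z,v)=\E[z_k]$ for all $z$.

\medskip
(c) \textit{Displacement convexity} \cite{McCann}. Let $\mu\propto e^{-\Phi}dx$ with $\Phi:\R^I\to[0,\infty]$ convex. Let $\nu_1,\nu_2$ have finite second moments and finite relative entropies $H(\nu_i|\mu)$, and let $(X,Y)$ be their optimal coupling for the quadratic cost. By McCann's theorem, $\int f\ln f$ for the density $f$ of $(X+Y)/2$ is at most the average of its values for $\nu_1$ and $\nu_2$. The law of $(X+Y)/2$ has nonnegative entropy relative to $\mu$, so
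\begin{equation}
\E\Big[\Phi(X)+\Phi(Y)-2\Phi\Big(\frac{X+Y}2\Big)\Big]\le H(\nu_1|\mu)+H(\nu_2|\mu).
\label{transport}
\end{equation}

\subsection{Estimates uniform in the number of particles}

The four lemmas below are proved in Section 5. The first one needs no regularity of $U$.

\begin{lemma}\label{krein}
Let $N\ge2$, $0\in I$ and $|I|\le N$. Suppose that
\[
A=\int_{|y|\le3\ln N}U(y)_+\,e^{-|y|/2}dy
\quad\text{and}\quad
B=\int_\R(1+e^y)^\beta e^{-\beta U(y)}dy
\]
are finite. Then, for every increasing function $\varphi\ge0$,
\[
\int\varphi(x_0)\prod_{j<0}(1+e^{x_j})^\beta\,d\mu_I^U
\le C_\beta e^{2\beta A}B\int_\R\varphi(y)e^{-\beta U(y)}dy .
\]
\end{lemma}

For $U=U_0$ we have $A\le16/\ell$. Let $B_0$ be the corresponding value of $B$, and put $C_0=C_\beta e^{32\beta/\ell}B_0^2$. Taking $\varphi(y)=(1+e^y)^\beta$ and using (\ref{sym}), we obtain for all $k\in I$ and $T>0$
\begin{equation}
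\mu_I\Big(\sum_{j\le k}e^{x_j-\ell k}>T\Big)\le C_0T^{-\beta},\qquad
\mu_I\Big(\sum_{j\ge k}e^{\ell k-x_j}>T\Big)\le C_0T^{-\beta}.
\label{tight}
\end{equation}
Both bounds are at most $1/4$ when $T$ equals $T_0=\max\{1,(4C_0)^{1/\beta}\}$. Taking $\varphi(y)=e^{sy}$ gives
\begin{equation}
\sup_I\sup_{k\in I}\E_I\big[e^{s|\hat x_k|}\big]<\infty\qquad\text{for every }s>0.
\label{mom}
\end{equation}

In the next two lemmas, $J\subset I$ is an interval and $F$ is a measurable function of $x_J=(x_j)_{j\in J}$ with $|F|\le1$.

\begin{lemma}\label{cov}
We have $0\le\Cov_I(x_j,x_k)\le Ce^{-c|j-k|}$. If $J'\subset I\setminus J$ and $G$ is a bounded function of $x_{J'}$ that is $\Lambda$-Lipschitz in each variable, then
\[
|\Cov_I(F,G)|\le C\Lambda e^{-c\dist(J,J')}.
\]
\end{lemma}

A \textit{boundary condition} for $I=\iv{a,b}$ is a pair $\xi=(\xi^-,\xi^+)$ of finite subsets of $\R$. Put
\begin{gather*}
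\eta(y)=\prod_{z\in\xi^-}(1-e^{z-y})_+\prod_{z\in\xi^+}(1-e^{y-z})_+,\qquad
h^\xi(x)=\prod_{j\in I}\eta(x_j)^\beta,\\
T(\xi)=\max\Big\{\sum_{z\in\xi^-}e^{z-\ell a},\ \sum_{z\in\xi^+}e^{\ell b-z}\Big\}.
\end{gather*}
Call the endpoint $a$ \textit{active} if $\xi^-\ne\emptyset$, and $b$ active if $\xi^+\ne\emptyset$.

\begin{lemma}\label{bdry}
If $d$ is the distance from $J$ to the set of active endpoints, then
\[
|\Cov_I(F,h^\xi)|\le C(1+T(\xi))e^{-cd}.
\]
\end{lemma}

The last lemma bounds the cost of compressing the two ends of the system. For $I=\iv{a,b}$ let
\[
\mathcal A_I(T)=\Big\{\sum_{j\in I}e^{x_j-\ell b}\le\frac1T,\quad\sum_{j\in I}e^{\ell a-x_j}\le\frac1T\Big\}.
\]

\begin{lemma}\label{squeeze}
For each $T\ge1$ there are $m_T$ and $\sigma_T>0$ such that $\mu_I(\mathcal A_I(T))\ge\sigma_T$ whenever $|I|>2m_T$. As $\ell\to0$ with $\beta$ and $T$ fixed, $m_T=O(\ell^{-2})$ and $\ln(1/\sigma_T)=O(\ell^{-5})$.
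\end{lemma}

\section{Main theorems}
\subsection{The Jacobi-theta process at inverse temperature $\beta$}

Let $\|\mu-\mu'\|_J$ be the total variation distance between the laws of $x_J$ under $\mu$ and $\mu'$. We say that point processes converge \textit{locally in total variation} if the laws of their restrictions to each bounded interval converge in total variation.

\begin{theorem}\label{main}
Let $\beta>0$ and $g>0$.

{\rm(i)} The family $(\mu_I)$ extends uniquely to infinite intervals $I\subset\Z$ in such a way that, for all intervals $J\subset I\subset I'$ with $J$ finite,
\begin{equation}
\|\mu_I-\mu_{I'}\|_J\le Ce^{-c\dist(J,\,I'\setminus I)}.
\label{TV}
\end{equation}
Under $\mu_\Z$, the measure $\XT=\sum_j\delta_{x_j}$ is a locally finite simple point process.

{\rm(ii)} Let $V=\phi^2/2g$ in (\ref{model}), let $M=M_N$ be any integers, and put $D_N=\min(M,N-M)$. The process $\sum_i\delta_{\phi_i-g(2M+1-N)}$ converges in law to $\XT$ if and only if $D_N\to\infty$. For $D_N\ge1$, the restrictions of the two processes to $[-gD_N,gD_N]$ are at total variation distance at most $Ce^{-cD_N}$.
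\end{theorem}

Part (i) also gives the edge limit $\mu_{\{0,1,2,\dots\}}$ for every $\beta$. We do not determine the best value of $c$. For $\beta=2$, however, the rate of convergence of the kernel can be found exactly.

\begin{proposition}\label{two}
As $M\to\infty$ and $N-M\to\infty$, uniformly for $u,v$ in compact subsets of $(0,\infty)$,
\begin{align*}
&K^\Theta(u,v)-q^{-2M}K_N(q^{-2M}u,q^{-2M}v)\\
&\quad=\frac{\sqrt{q\,w(u)w(v)}}{(1-q)(q;q)_\infty^3}
\Big\{q^{N-M}\Theta(-q^{1/2}u)\Theta(-q^{1/2}v)
+\frac{q^M}{uv}\Theta(-q^{-1/2}u)\Theta(-q^{-1/2}v)\Big\}\\
&\qquad+o(q^M+q^{N-M}).
\end{align*}
The image of $\Xi^\Theta_{2,g}$ under $x\mapsto e^{x+g}$ is the determinantal point process with kernel $K^\Theta$.
\end{proposition}

The proof is in Appendix A. With $M=\lceil\tau N/2\rceil$, it follows that (\ref{TK}) holds for every $0<\tau<2$ along the full sequence of integers $N$, with an error of order $q^{N\min(\tau,2-\tau)/2}$.

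\subsection{Universality}

\begin{theorem}\label{univ}
Let $\beta>0$ and $g>0$. Let $I_N=\iv{-M_N,N-1-M_N}$ with $M_N\to\infty$ and $N-M_N\to\infty$. Suppose that the potentials $U_N$ satisfy
\begin{align}
&\int_\R e^{\kappa|x|}\big|e^{-\beta U_N(x)}-e^{-\beta U_0(x)}\big|\,dx\to0\quad\text{for every }\kappa>0,\label{U1}\\
&\int_{|x|\le4\ln N}\big(U_N(x)-U_0(x)\big)_+\,e^{-|x|/2}dx\to0.\label{U2}
\end{align}
Then $\|\mu_{I_N}^{U_N}-\mu_\Z\|_J\to0$ for every finite $J$, and $\sum_j\delta_{x_j}$ converges to $\XT$ locally in total variation.
\end{theorem}

The Gaussian model occupies an interval of length of order $N$, so the natural class of potentials is $V(\phi)=N^2Q(\phi/N)$.

\begin{corollary}\label{corQ}
Let $Q:\R\to(-\infty,\infty]$ be lower semicontinuous, with $\liminf_{|s|\to\infty}Q(s)/|s|>1$. Suppose that $Q(s_0)<\infty$ and that, for some $|p|<1$ and $g>0$, the function $R(t)=Q(s_0+t)-Q(s_0)-pt$ satisfies
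\[
R(t)>0\quad(t\ne0),\qquad R(t)=\frac{t^2}{2g}+o(t^2)\quad(t\to0).
\]
Put $M=\lfloor(1+p)N/2\rfloor$ and $\zeta_N=2M+1-(1+p)N\in(-1,1]$. Then, for every $\beta>0$, under (\ref{model}) with $V(\phi)=N^2Q(\phi/N)$, the process $\sum_i\delta_{\phi_i-Ns_0-g\zeta_N}$ converges to $\XT$ locally in total variation.
\end{corollary}

\begin{proof}
By (\ref{dict}) we may take
\[
U_N(x)=\tfrac12N^2R\Big(\frac{x+g\zeta_N}N\Big)-\tfrac12\zeta_Nx-\tfrac14g\zeta_N^2,
\]
which tends to $U_0(x)$ for each $x$. The hypotheses give $R(t)\ge\epsilon\min(t^2,|t|)$ for some $\epsilon>0$, so $N^2R(y/N)\ge\epsilon\min(y^2,N|y|)$. They also give $U_N(x)=O(1+x^2)$, uniformly for $|x|\le4\ln N$ and large $N$. Thus (\ref{U1}) and (\ref{U2}) follow by dominated convergence.
\end{proof}

The Gaussian model is the case $Q(s)=s^2/2g$, $p=\tau-1$. The exponent $1/2$ in (\ref{U2}) cannot be increased, as we now show.

\begin{proposition}\label{sharp}
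Let $\beta=2$ and let $I_N$ be as in Theorem \ref{univ}. There are potentials $U_N$ that satisfy (\ref{U1}) and
\[
\int_\R|U_N-U_0|\,e^{-\alpha|x|}dx\to0\quad\text{for every }\alpha>1/2,
\]
but for which the number of particles in $[0,1]$ tends to infinity in probability.
\end{proposition}

\begin{proof}
Let $U^{(r)}(x)=U_0(x)+e^{|x|/2}\mathbf1_{|x|>r}$. Both conditions hold for $U_N=U^{(r_N)}$ whenever $r_N\to\infty$.

Fix $r$ and put $U=U^{(r)}$. By the Vandermonde formula, $\mu_{I_N}^U$ is determinantal, and its kernel is the projection in $L^2(\R)$ onto the span of $e^{jx-U(x)}$, $j\in I_N$. Suppose that $f\in L^2(\R)$ is orthogonal to these functions for all $j\ge0$. Then $\int f(x)e^{-U(x)}\cos(ze^{x/2})dx$ is holomorphic for $|\operatorname{Im}z|<1$, and all its Taylor coefficients at $0$ vanish. Uniqueness of the cosine transform gives $f=0$.

The projections therefore tend strongly to the identity, and the mean number of particles in $[0,1]$ tends to infinity. This remains true when $r_N\to\infty$ slowly enough. For a projection kernel the variance of this number is at most its mean, which finishes the proof.
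\end{proof}

\section{The infinite-particle system}
\subsection{Periodicity and symmetry breaking}

\begin{proposition}\label{period}
For all $\beta>0$ and $g>0$, the law of $\XT$ is invariant under translation by $2g$. If $t\notin2g\Z$, this law and its translate by $t$ are mutually singular.
\end{proposition}

\begin{proof}
By (\ref{sym}) and (\ref{TV}), the sequence $(\hat x_j)$ is stationary under $\mu_\Z$, and $\hat x_0$ is symmetric. This gives the invariance. By (\ref{mom}), the covariance bound of Lemma \ref{cov} passes to $\mu_\Z$. Hence $n^{-1}\sum_{j=1}^n\hat x_j\to0$ in $L^2$, and almost surely by the ergodic theorem.

Let $y_1<y_2<\cdots$ be the positive points of the process translated by $t$. Then $y_j=x_{j+k}+t$ for a random integer $k$, so almost surely
\[
\lim_{n\to\infty}\frac1n\sum_{j=1}^n(y_j-\ell j)\in t+\ell\Z .
\]
These events are disjoint for different values of $t$ modulo $\ell$.
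\end{proof}

\subsection{Reduction to the $\Sine$ process}

The circular $\beta$-ensemble consists of $n$ angles with density proportional to $\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta$. As $n\to\infty$, the points $n\theta_j/2\pi$ converge in law to the $\Sine$ process \cite{KS,VV}. This is a stationary simple point process of density one, with infinitely many points on each half-line. It is mixing under translations, as Assiotis and Suzuki \cite{AS} deduced from the estimates of Dumaz and Malvy \cite{DM}. These two preprints are used only in the last paragraph of the proof below.

\begin{theorem}\label{sine}
For every $\beta>0$, the process $\sum_j\delta_{x_j/2g}$ under $\mu_\Z$ converges in law to $\Sine$ as $g\to0$.
\end{theorem}

For $\beta=2$ this corresponds to \cite[Proposition 6]{TK}.

\begin{proof}
Let $n=\lceil\ell^{-6}\rceil$, $I=\iv{1,n}$ and $L=n\ell$. Let $\nu_1$ be the law of $x_I$ under $\mu_\Z$. On $\Omega=\{x_1<\dots<x_n<x_1+L\}$ define
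\begin{equation}
\nu_2(dx)\propto\exp\Big[-\frac\beta{2L}\Big(\sum_j\hat x_j\Big)^2\Big]\prod_{j<k}\sin^\beta\frac{\pi(x_k-x_j)}L\,dx .
\label{nu2}
\end{equation}
Under $\nu_2$ the gaps are those of the circular $\beta$-ensemble on a circle of length $L$, read from a uniformly chosen particle. Appendix B shows that
\begin{equation}
H(\nu_1|\mu_I)+H(\nu_2|\mu_I)=o(n)\qquad\text{as }\ell\to0.
\label{ent}
\end{equation}

\textit{Coupling of the gaps.} Couple $\nu_1$ and $\nu_2$ as in (\ref{transport}), and let $s_j$ and $s_j'$ be their respective gaps $(x_{j+1}-x_j)/\ell$. Each has mean one. Every term in the energy of $\mu_I$ is convex. Keeping only the nearest-neighbor terms, we obtain
\[
\sum_{j<n}\E\Delta(s_j,s'_j)=o(n),\qquad
\Delta(s,s')=W(\ell s)+W(\ell s')-2W\Big(\ell\frac{s+s'}2\Big).
\]
The function $\Delta(s,s')$ increases as $s$ moves away from $s'$. If $s'\le r$ and $|s-s'|\ge\delta$, it is therefore at least $\delta^2\ell^2W''(\ell(r+\delta))/4$, which tends to $\delta^2/4(r+\delta)^2$. Since $\PP(s'_j>r)\le1/r$, we conclude that $\sum_j\E\min(1,|s_j-s_j'|)=o(n)$. Thus, for each fixed $k$, there is an index $j=j(\ell)$ such that
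\begin{equation}
s_{j+i}-s'_{j+i}\to0\quad\text{in probability},\qquad|i|\le k .
\label{gaps}
\end{equation}

\textit{Convergence after a random shift.} Let $Y$ be $\sum_j\delta_{x_j/\ell}$ translated by an independent uniform variable in $[0,1]$. Let $Y'$ be the circular ensemble at density one, extended periodically to $\R$. Both are stationary. Label their points so that $y_0\le0<y_1$ and $y'_0\le0<y'_1$. The Palm inversion formula reads
\begin{equation}
\E f\big((y_i)_{|i|\le k}\big)=\E\int_0^{s_j}f\Big(\Big(\frac{x_{j+i}-x_j}\ell-t\Big)_{|i|\le k}\Big)dt,
\label{palm}
\end{equation}
and likewise for $Y'$. In particular $\E(s_j'-r)_+=\PP(y_1'>r)$. Since $Y'$ converges to $\Sine$, the variables $y_1'$ are tight, so the $s'_j$ are uniformly integrable. The means of $s_j$ and $s_j'$ agree, and hence
\[
\E|s_j-s_j'|=2\E(s_j'-s_j)_+\to0 .
\]
By this and (\ref{gaps}), the expectations (\ref{palm}) for $Y$ and $Y'$ differ by $o(1)$ for every bounded Lipschitz $f$. Thus $Y$ converges to $\Sine$.

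\textit{Removal of the shift.} The process $\sum_j\delta_{x_j/\ell}$ has on average one point in each unit interval, so its laws are tight. Let $P$ be a limit point and $P_t$ its translate by $t$. Then $P$ is invariant under integer translations, and $\int_0^1P_t\,dt=\Sine$. Being mixing, $\Sine$ is extremal among the laws invariant under integer translations. Therefore $\epsilon^{-1}\int_0^\epsilon P_t\,dt=\Sine$ for $0<\epsilon<1$. Letting $\epsilon\to0$ gives $P=\Sine$.
\end{proof}

\section{Proofs of Lemmas \ref{krein}--\ref{squeeze} and Theorems \ref{main} and \ref{univ}}
\subsection{Proof of Lemma \ref{krein}}

Integrating out the particles with positive labels reweights the others by a decreasing function. By the FKG inequality we may therefore assume that $I=\iv{a,0}$. Write $\E$ for expectation under $\mu_I^U$, and put
\[
S=\sum_{j\le0}\ln(1+e^{x_j}),\qquad S'=\sum_{j<0}\ln(1+e^{x_j}),\qquad
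\Pi(y)=\prod_{j<0}|1-e^{x_j-y}|^\beta .
\]

\textit{A deterministic inequality.} If $t$ is a standard Cauchy variable, then $-2\ln|t|$ has law $\nu(dy)=dy/(2\pi\cosh(y/2))$. By the Poisson formula, the mean of $\ln|1\pm e^{s/2}t|$ is $\ln|1\pm ie^{s/2}|$. Hence
\[
\int\ln|1-e^{s-y}|\,\nu(dy)=\ln(1+e^s),\qquad s\in\R.
\]
Let $\nu'$ be $\nu$ conditioned on $\{|y|\le3\ln N\}$. This set has measure at least $1/2$, so the density of $\nu'$ is at most $e^{-|y|/2}$. Outside the set we use $\ln|1-e^{s-y}|\le\ln(1+e^s)+|y|$, and obtain
\[
\int\ln|1-e^{s-y}|\,\nu'(dy)\ge\ln(1+e^s)-2\int_{|y|>3\ln N}|y|\,\nu(dy).
\]
The last term is $O(1/N)$. Summing over $s=x_j$, $j<0$, gives $\int\ln\Pi\,d\nu'\ge\beta S'-C_\beta$. Since $\nu'(dy)\le dy$, Jensen's inequality yields
\begin{equation}
e^{\beta S'}\le C_\beta e^{\beta A}\int_\R e^{-|y|}\Pi(y)e^{-\beta U(y)}dy.
\label{det}
\end{equation}

\textit{Exchange of particles.} On increasing sequences, the density of $\mu_I^U$ is a constant multiple of the symmetric function
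\[
\prod_je^{-\beta(U(x_j)-ax_j)}\prod_{j<k}|e^{x_k}-e^{x_j}|^\beta .
\]
Let $x'=(x_j)_{j<0}$ be increasing. For any $y\in\R$, the density at the increasing rearrangement of $(x',y)$ therefore has the form $f(x')\Pi(y)e^{-\beta U(y)}$. Also $\Pi(x_0)\le1$ when $x_0$ is the largest point. Consequently
\begin{align*}
&\E\Big[\varphi(x_0)\int e^{-|y|}\Pi(y)e^{-\beta U(y)}dy\Big]\\
&\qquad\le\Big(\int\varphi e^{-\beta U}\Big)\iint e^{-|y|}f(x')\Pi(y)e^{-\beta U(y)}dx'dy
=\Big(\int\varphi e^{-\beta U}\Big)\,\E\sum_{j\in I}e^{-|x_j|}.
\end{align*}
Since $e^{-|y|}\le2\ln(1+e^y)$, this and (\ref{det}) give
\begin{equation}
\E\big[\varphi(x_0)e^{\beta S'}\big]\le C_\beta e^{\beta A}\,\E[S]\int\varphi e^{-\beta U}.
\label{self}
\end{equation}

The mean $\E[S]$ is finite, because $S\le N\ln(1+e^{x_0})$ and the density of $x_0$ is bounded by a multiple of $e^{-\beta U}$. Taking $\varphi(y)=(1+e^y)^\beta$ in (\ref{self}), we find
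\[
\tfrac12(\beta\E[S])^2\le\E[e^{\beta S}]\le C_\beta e^{\beta A}B\,\E[S].
\]
Thus $\E[S]\le C_\beta e^{\beta A}B$. Inserting this in (\ref{self}) proves the lemma. \qed

\subsection{Proof of Lemma \ref{cov}}

Put $n_i=\sum_{k\ne i}\cosh^{-2}((x_k-x_i)/4)$ and $R_i=\max_k(|\hat x_k|-\ell|k-i|/2)$. Then $|x_k-x_i|\ge\ell|k-i|/2-2R_i$, so $n_i\le C(1+R_i)$. Moreover $e^{sR_i}\le\sum_ke^{s|\hat x_k|-s\ell|k-i|/2}$. By (\ref{mom}),
\begin{equation}
\E[e^{n_i}]\le C,\qquad\E[e^{|\hat x_i|}]\le C,\qquad i\in I.
\label{count}
\end{equation}

\textit{Regularization.} Let $\chi$ be smooth and increasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Replace $W$ by
\[
W_\epsilon(r)=\int_0^\infty(s-r)_+W''(s)\chi(s/\epsilon)\,ds,\qquad r\in\R .
\]
This function is smooth and nonnegative. Its second derivative is bounded and satisfies $0\le W_\epsilon''(r)\le W''(|r|)$. As $\epsilon\downarrow0$ we have $W_\epsilon\uparrow W$. For fixed $I$, the regularized densities therefore converge pointwise to that of $\mu_I$, and they are dominated by a multiple of a Gaussian density. So (\ref{count}) holds for them once $\epsilon$ is small, and it suffices to prove the lemma for such $\epsilon$. From now on $\E$ refers to the regularized measure. Section 2.2(b) applies to it with $\rho=\beta/\ell$.

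\textit{Covariance of two particles.} Nonnegativity is the FKG inequality. Fix $j,k$, and let $v$ solve $\mathcal E(z,v)=\E[z_k]$ for all $z$. For $0<\lambda\le1/2$ put
\[
\omega_i=\exp\big(\lambda\min\{|x_i-\ell k|,\ \ell|j-k|\}\big),\qquad f_i=\omega_iv_i,\qquad z_i=\omega_if_i .
\]
The weights are bounded and Lipschitz, so $z$ is an admissible test field. Direct calculation gives
\begin{align*}
\nabla z_i\cdot\nabla v_i&\ge|\nabla f_i|^2-\lambda^2f_i^2,\\
(z_i-z_m)(v_i-v_m)&=(f_i-f_m)^2-\Big(\frac{\omega_i}{\omega_m}+\frac{\omega_m}{\omega_i}-2\Big)f_if_m .
\end{align*}
With $r=x_m-x_i$, the last bracket lies between $0$ and $4\sinh^2(\lambda r/2)$. This cancels the singularity of $W''$:
\[
4\sinh^2(\lambda r/2)\,W_\epsilon''(r)\le\frac{4\lambda^2\sinh^2(r/4)}{\sinh^2(r/2)}=\frac{\lambda^2}{\cosh^2(r/4)} .
\]
Therefore
\[
\E[\omega_kf_k]=\mathcal E(z,v)\ge\sum_i\E\Big[|\nabla f_i|^2+\Big(\rho-\lambda^2-\frac{\beta\lambda^2}2n_i\Big)f_i^2\Big].
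\]
Apply (\ref{LSI}) with $Y=n_i$ and use (\ref{count}). For a small $\lambda$ depending only on $\beta$ and $g$, the right-hand side is at least $\frac\rho2\sum_i\|f_i\|_2^2$. Hence $\|f_j\|_2\le\frac2\rho\|\omega_k\|_2$. Now $\omega_k\le e^{\lambda|\hat x_k|}$ and $\omega_j^{-1}\le e^{\lambda|\hat x_j|-\lambda\ell|j-k|}$, so
\[
\Cov(x_j,x_k)=\E[f_j/\omega_j]\le\frac2\rho\|\omega_k\|_2\|\omega_j^{-1}\|_2\le Ce^{-\lambda\ell|j-k|}.
\]

\textit{General functions.} Raising $x_J$ reweights the conditional law of the other particles by an increasing function, because $W_\epsilon$ is convex. By the FKG inequality, $\E[\,\cdot\,|x_J]$ maps increasing functions to increasing functions.

For $k\notin J$ let $e_k(x_J)=\E[x_k|x_J]$. Raise all coordinates of $x_J$ by $t>0$, and subtract $t$ from the other particles. Their conditional law is then the original one reweighted by the decreasing function $\exp(-\rho t\sum_{i\notin J}x_i)$. So $e_k$ grows by at most $t$. By monotonicity, the same is true if only one coordinate is raised. Thus both $e_k$ and $\sum_{j\in J}x_j-e_k$ are increasing, and the FKG inequality gives
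\[
\Var e_k\le\Cov\Big(e_k,\sum_{j\in J}x_j\Big)=\sum_{j\in J}\Cov(x_k,x_j)\le Ce^{-c\dist(k,J)}.
\]
The two functions $\Lambda\sum_{k\in J'}x_k\pm G$ are increasing. Their conditional expectations therefore have nonnegative covariance, which means that
\[
\Var\E[G|x_J]\le\Lambda^2\Var\sum_{k\in J'}e_k .
\]
It follows that $|\Cov(F,G)|\le\Lambda\sum_{k\in J'}(\Var e_k)^{1/2}$. Since $J$ is an interval, at most two labels $k$ lie at any given distance from it, and the lemma follows. \qed

\subsection{Proof of Lemma \ref{bdry}}

We may assume $d\ge1$. Let $J'$ be the set of labels in $I$ at distance less than $d/2$ from an active endpoint, so that $\dist(J,J')\ge d/2$.

For $t_i\in[0,1]$ we have $\sum_it_i\prod_{k\ne i}(1-t_k)\le1$. So each of the two products defining $\eta$ is $1$-Lipschitz. One increases and the other decreases, and hence $\eta$ is $1$-Lipschitz. Furthermore,
\[
1-\eta(x_j)\le T(\xi)\big(e^{\ell a-x_j}+e^{x_j-\ell b}\big),
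\]
where the term of an inactive endpoint can be omitted. By (\ref{mom}),
\[
\E_I\Big|\prod_{j\in J'}\eta(x_j)-\prod_{j\in I}\eta(x_j)\Big|\le CT(\xi)e^{-\ell d/2}.
\]

For $0<\delta<1$, the function $\max(t,\delta)^\beta$ on $[0,1]$ is $(\beta/\delta)$-Lipschitz and differs from $t^\beta$ by at most $\delta^\beta$. Apply Lemma \ref{cov} to $G=\max(\prod_{j\in J'}\eta(x_j),\delta)^\beta$. This gives
\[
|\Cov_I(F,h^\xi)|\le2\delta^\beta+C\delta^{-1}(1+T(\xi))e^{-cd}.
\]
Choose $\delta=e^{-cd/2}$. \qed

\subsection{Proof of Lemma \ref{squeeze}}

Let $m=m_T$ be the least positive integer with $(2m+1)e^2T_0T\le e^{\ell m}$, and let $I_0=\iv{a+m,b-m}$. Put
\[
Z_I=\int\prod_{j\in I}\gamma(\hat x_j)\prod_{j<k}(1-e^{x_j-x_k})_+^\beta\,dx .
\]
All pair factors are at most one, so $Z_I\le Z_{I_0}$. Set
\[
y^+=\ell(b-m)+\ln T_0+1,\qquad y^-=\ell(a+m)-\ln T_0-1 .
\]
By (\ref{tight}), with $\mu_{I_0}$-probability at least $1/2$ both $\sum_{I_0}e^{x_j-y^+}$ and $\sum_{I_0}e^{y^--x_j}$ are at most $e^{-1}$. On this event, restrict the other $2m$ particles by requiring that
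\[
x_{b-m+i}-y^+\ \text{ and }\ y^--x_{a+m-i}\quad\text{lie in }\Big[\frac{2i-1}{2m},\frac{2i}{2m}\Big],\qquad1\le i\le m .
\]
Then $\sum_Ie^{x_j}\le(2m+1)e^{y^++1}\le e^{\ell b}/T$, and symmetrically at the left end. So the configuration lies in $\mathcal A_I(T)$.

Each of the $2m$ particles has $|\hat x_j|\le\ell m$. The product of its pair factors with $I_0$ is at least $(1-e^{-1})^\beta$. Its pair factor with another of the $2m$ particles is at least $(4m)^{-\beta}$. Thus we can take
\[
\sigma_T=\frac12\Big[\frac{\gamma(\ell m)(1-e^{-1})^\beta}{2m}\Big]^{2m}(4m)^{-2\beta m^2}.
\]
As $\ell\to0$ we have $\ln T_0=O(1/\ell)$. Hence $m=O(\ell^{-2})$ and $\ln(1/\sigma_T)=O(\ell m^3+m^2\ln m)=O(\ell^{-5})$. \qed

\subsection{Proof of Theorem \ref{main}}

Let $J\subset I=\iv{a,b}$. The law of $x_I$ under $\mu_{\iv{a,b+1}}$ is $h\,\mu_I/\E_I[h]$, where
\[
h=\int h^{\xi(y)}\gamma(y-\ell(b+1))\,dy,\qquad\xi(y)=(\emptyset,\{y\}).
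\]
If $\sum_Ie^{x_j-\ell b}\le T_0$ and $y\ge\ell b+\ln(2T_0)$, then $h^{\xi(y)}\ge2^{-\beta}$. So (\ref{tight}) gives $\E_I[h]\ge c$. The integral of $T(\xi(y))=e^{\ell b-y}$ against $\gamma(y-\ell(b+1))$ is a finite constant. By Lemma \ref{bdry},
\[
\|\mu_{\iv{a,b+1}}-\mu_{\iv{a,b}}\|_J\le Ce^{-c(b-\max J)}.
\]
Reflection gives the analogous bound for adding a particle on the left. Adding particles one at a time and summing two geometric series proves (\ref{TV}) for finite intervals.

As finite intervals increase to an infinite one, the laws of $x_J$ therefore converge in total variation. The limits are consistent, and Kolmogorov's theorem defines the extension. The bounds (\ref{TV}) and (\ref{mom}) pass to it. By (\ref{mom}) and the Borel-Cantelli lemma, $x_j/j\to\ell$ almost surely as $|j|\to\infty$. This proves (i).

For (ii), recall (\ref{dict}) and take $J=\iv{-n,n}$ with $n=\lfloor3D_N/4\rfloor$. On the event $\{x_{-n}<-gD_N,\ x_n>gD_N\}$, the vector $x_J$ determines the configuration in $[-gD_N,gD_N]$. By (\ref{mom}) this event fails with probability at most $Ce^{-cD_N}$. Together with (\ref{TV}), this gives the stated bound, and hence convergence when $D_N\to\infty$.

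Conversely, suppose that $M_N\le M_*$ along a subsequence. Apply (\ref{mom}) to the leftmost particle. For a large fixed $t$, the half-line $(-\infty,-\ell M_*-t)$ is then empty with probability at least $1/2$ along this subsequence. The process $\XT$ has a point in this open set almost surely, so convergence in law fails. The case in which $N-M_N$ is bounded above along a subsequence is symmetric. \qed

\subsection{Proof of Theorem \ref{univ}}

Write $\PP_N$ and $\E_N$ for probability and expectation under $\mu_{I_N}^{U_N}$. Fix a finite interval $J$, a function $F$ of $x_J$ with $|F|\le1$, and $T\ge1$. Let $I=\iv{-n,n}\supset J$ with $n\ge m_{4T}$, and let $d$ be the distance from $J$ to $\{-n,n\}$. For large $N$, let $\xi^-$ and $\xi^+$ consist of the particles with labels below and above $I$. Given $\xi$, the law of $x_I$ is $\mu_I^{U_N}$ reweighted by $h^\xi$.

We first control $T(\xi)$. Use (\ref{sym}) to move the label $-n$ to $0$, and apply Lemma \ref{krein} to the shifted potential. Since $n$ is fixed, (\ref{U2}) gives $\limsup_NA\le16/\ell$, and (\ref{U1}) gives $B\to B_0$. The same holds at the label $n$ after reflection. As in (\ref{tight}), we obtain
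\begin{equation}
\limsup_{N\to\infty}\PP_N(T(\xi)>T)\le2C_0T^{-\beta}.
\label{good}
\end{equation}
The right-hand side does not depend on $n$.

Now suppose that $T(\xi)\le T$. On $\mathcal A_I(4T)$ we have $\prod_I\eta(x_j)\ge1-\frac14-\frac14$. By Lemma \ref{squeeze}, $\E_I[h^\xi]\ge2^{-\beta}\sigma_{4T}$. The pair factors in (\ref{mu}) are bounded by one, so (\ref{U1}) implies that $\mu_I^{U_N}\to\mu_I$ in total variation. Since $0\le h^\xi\le1$, it follows that, uniformly over such $\xi$,
\[
\E_N[F|\xi]=\frac{\E_I[Fh^\xi]}{\E_I[h^\xi]}+o(1)
=\E_I[F]+\frac{\Cov_I(F,h^\xi)}{\E_I[h^\xi]}+o(1).
\]
All these estimates are uniform in $F$. Lemma \ref{bdry}, (\ref{TV}) and (\ref{good}) give
\[
\limsup_{N\to\infty}\|\mu_{I_N}^{U_N}-\mu_\Z\|_J\le\frac{C(1+T)}{\sigma_{4T}}e^{-cd}+4C_0T^{-\beta}.
\]
Let $n\to\infty$ and then $T\to\infty$. This proves the first assertion.

The configuration in $[-r,r]$ is determined by $x_{\iv{-k,k}}$ when $x_{-k}<-r$ and $x_k>r$. The $\mu_\Z$-probability of this event tends to one as $k\to\infty$, and the second assertion follows. \qed

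\appendix
\section{Proof of Proposition \ref{two}}

Let $\beta=2$ and put
\[
\psi_j(x)=(2\pi g)^{-1/4}e^{-(x-\ell j)^2/4g}=q^{j^2}e^{jx}\psi_0(x).
\]
In $L^2(\R)$ we have $\langle\psi_j,\psi_k\rangle=q^{(j-k)^2/2}$. By the Vandermonde formula, the density of $\mu_I$ is proportional to $\det[\psi_j(x_k)]^2$. So $\mu_I$ is determinantal, and its kernel $\mathcal K_I$ is the projection onto $\mathcal V_I=\operatorname{span}\{\psi_j:j\in I\}$. For $I$ as in (\ref{dict}), $u=e^{x+g}$ and $v=e^{y+g}$,
\begin{equation}
\mathcal K_I(x,y)=\sqrt{uv}\,q^{-2M}K_N(q^{-2M}u,q^{-2M}v),
\label{change}
\end{equation}
because both sides project onto the same space.

For $I=\iv{a,b}$ and $n=b-a$, define
\[
r_I=\sum_{k=0}^nc_{n,k}\psi_{b-k},\qquad l_I=\sum_{k=0}^nc_{n,k}\psi_{a+k},\qquad
c_{n,k}=\frac{(-1)^kq^{k/2}\sqrt{(q;q)_n}}{(q;q)_k(q;q)_{n-k}}.
\]
The $q$-binomial theorem gives
\[
\langle r_I,\psi_{b-i}\rangle=q^{i^2/2}\frac{(q^{1-i};q)_n}{\sqrt{(q;q)_n}},
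\]
which vanishes for $1\le i\le n$. The value at $i=0$ shows that $\|r_I\|=1$. The same holds for $l_I$ by reflection. Thus
\begin{equation}
\mathcal K_I=\mathcal K_{\iv{a,b-1}}+r_I\otimes r_I=\mathcal K_{\iv{a+1,b}}+l_I\otimes l_I .
\label{rank}
\end{equation}

Put $\theta_\pm=\sum_{j\in\Z}(-1)^jq^{\mp j/2}\psi_j$. As $b\to\infty$ and $a\to-\infty$, dominated convergence gives
\begin{equation}
(-1)^bq^{-b/2}r_I\to(q;q)_\infty^{-3/2}\theta_+,\qquad
(-1)^aq^{a/2}l_I\to(q;q)_\infty^{-3/2}\theta_-,
\label{lim}
\end{equation}
uniformly on compact sets. Enlarge $I$ by one label at a time, alternately on the right and on the left. By (\ref{rank}) and (\ref{lim}), the kernels converge locally uniformly to a limit $\mathcal K_\Z$, and
\begin{equation}
\mathcal K_\Z-\mathcal K_I=\frac{q^{b+1}\theta_+\otimes\theta_++q^{1-a}\theta_-\otimes\theta_-}{(1-q)(q;q)_\infty^3}+o(q^b+q^{-a}).
\label{corr}
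\end{equation}

It remains to identify $\mathcal K_\Z$. Write $r=r_I$, $l=l_I$ and $\tilde r=r_{\iv{a,b+1}}$. The Christoffel-Darboux formula in the variable $e^x$ reads
\[
(e^x-e^y)\mathcal K_I(x,y)=\alpha\{\tilde r(x)r(y)-r(x)\tilde r(y)\},\qquad\alpha=\langle e^xr,\tilde r\rangle .
\]
Since $e^x\psi_j$ is a multiple of $\psi_{j+1}$, the function $e^xl$ lies in $\mathcal V_{\iv{a,b+1}}$ and is orthogonal to $\mathcal V_{\iv{a,b-1}}$. So it is a combination of $r$ and $\tilde r$. The coefficient of $\tilde r$ is $(-1)^nq^{n/2}\alpha$, because $l-(-1)^nq^{n/2}r\in\mathcal V_{\iv{a,b-1}}$. Hence
\[
(e^x-e^y)\mathcal K_I(x,y)=(-1)^nq^{-n/2}\{e^xl(x)r(y)-r(x)e^yl(y)\},
\]
and by (\ref{lim}),
\[
\mathcal K_\Z(x,y)=\frac{e^x\theta_-(x)\theta_+(y)-\theta_+(x)e^y\theta_-(y)}{(q;q)_\infty^3(e^x-e^y)} .
\]
From $\psi_0(x)=q^{1/4}\sqrt{uw(u)}$ and $\Theta(q^2z)=(qz)^{-1}\Theta(z)$ we obtain
\[
\theta_+(x)=q^{1/4}\sqrt{uw(u)}\,\Theta(-q^{1/2}u),\qquad
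\theta_-(x)=-q^{-1/4}\sqrt{w(u)/u}\,\Theta(-q^{-1/2}u).
\]
Thus $\mathcal K_\Z(x,y)=\sqrt{uv}\,K^\Theta(u,v)$. Equations (\ref{change}) and (\ref{corr}), with $a=-M$ and $b=N-1-M$, now give the expansion. Locally uniform convergence of the kernels implies convergence in law of the determinantal processes, so the last assertion follows from Theorem \ref{main}. \qed

\section{Proof of (\ref{ent})}

For small $\ell$ we have $n>2m_2$, and Lemma \ref{squeeze} gives $\ln(1/\sigma_2)=O(\ell^{-5})=o(n)$.

\medskip
\textit{The measure $\nu_1$.} Attach to $I$ two intervals $I_-$ and $I_+$, on the left and on the right, each with more than $2m_2$ labels. The measure $\mu_{I_-\cup I\cup I_+}$ is $\mu_{I_-}\otimes\mu_I\otimes\mu_{I_+}$ reweighted by the product of the pair factors between different blocks. This product is at most one.

On $\mathcal A_{I_-}(2)\times\mathcal A_I(2)\times\mathcal A_{I_+}(2)$, the sum of $e^{x_j-x_k}$ over $j<k$ in different blocks is at most $3/4$. So the product is at least $4^{-\beta}$ there. The law of $x_I$ is therefore at most $4^\beta\sigma_2^{-3}\mu_I$. Letting $I_\pm$ grow, we obtain the same bound for $\nu_1$. Hence $H(\nu_1|\mu_I)=o(n)$.

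\medskip
\textit{The measure $\nu_2$.} Put
\[
h=\prod_{j\ne k}\prod_{i\ge1}(1-e^{x_k-x_j-iL})_+^\beta\le1 .
\]
On $\mathcal A_I(2)$ we have $\sum_{j,k}e^{x_k-x_j}\le e^L/4$. So $h\ge2^{-\beta}$ there for small $\ell$, and $\E_I[h]\ge2^{-\beta}\sigma_2$.

Multiplying $\mu_I$ by $h$ restricts it to $\Omega$ and replaces $W(r)$ by $\sum_{i\in\Z}W(|r+iL|)$. With $r_{jk}=x_k-x_j$, we also have the identity
\[
\sum_j\frac{\hat x_j^2}{2\ell}=\frac1{2L}\Big(\sum_j\hat x_j\Big)^2+\sum_{j<k}\Big(\frac{r_{jk}^2}{2L}-\frac{r_{jk}}2\Big)+\text{const}.
\]
Comparison with (\ref{nu2}) shows that $h\,\mu_I\propto\exp(-\beta\sum_{j<k}D(r_{jk}))\,\nu_2$, where
\[
D(r)=\Big(\frac{r^2}{2L}-\frac r2\Big)+\sum_{i\in\Z}W(|r+iL|)+\ln\Big(2\sin\frac{\pi r}L\Big),\qquad0<r<L .
\]
At the frequency $\kappa=2\pi m/L$, $m\ne0$, the Fourier coefficients of these three terms are
\[
\frac1{L\kappa^2},\qquad
\frac1L\sum_{i\ge1}\frac2{i^2+\kappa^2}=\frac1L\Big(\frac{\pi\coth\pi\kappa}\kappa-\frac1{\kappa^2}\Big),\qquad
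-\frac\pi{L|\kappa|}.
\]
Adding them, we see that $\sum_{j<k}D(r_{jk})$ differs by a constant from
\[
\mathcal D=\sum_{m\ge1}\frac{|t_m|^2}{m(e^{4\pi^2m/L}-1)}\ge0,\qquad t_m=\sum_je^{2\pi\sqrt{-1}\,mx_j/L}.
\]
Since $h\le1$ and $\mathcal D\ge0$, it follows that $d\nu_2/d\mu_I\le e^{\beta\mathcal D}/\E_I[h]$. Thus
\[
H(\nu_2|\mu_I)\le\beta\int\mathcal D\,d\nu_2+o(n).
\]
For the circular $\beta$-ensemble, $\E|t_m|^2\le C_\beta m$ when $1\le m\le n/2$ \cite[Theorem 1(a)]{JM}. For larger $m$ we use $|t_m|\le n$. This gives
\[
\int\mathcal D\,d\nu_2=O(L\ln L)+O\big(nLe^{-2\pi^2/\ell}\big)=o(n),
\]
because $L=n\ell$ and $L=O(\ell^{-5})$. \qed

\end{document}
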